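\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\title{Relative equilibria of twelve or more identical satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the planar relative equilibria of $n$ equal small masses around a large one, in the limit where the mass ratio tends to zero and the small bodies stay apart. Albouy and Fu classified them for $n=4$. We classify them for every $n\geq 12$: the regular polygon is the only one. This was previously known for $n>e^{73}$. The numerical work of Salo and Yoder indicates that the statement fails for $n=8$ and holds from $n=9$ on, and we leave open the three values $9$, $10$, $11$. The proof is analytic. It ends with inequalities in one variable, for which a pocket calculator is sufficient.
\end{abstract}

\bigskip

\centerline{\bf 1. Introduction}

Several small bodies may share a circular orbit around a planet and keep their mutual distances forever. The best known example is the ring that Maxwell [Max] introduced in his essay on Saturn, made of $n$ equal masses at the vertices of a regular polygon. It is linearly stable when $n\geq 7$ and the planet is heavy enough [Moe]. Our subject is whether $n$ equal masses can be arranged in any other way.

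The usual setting for this question is due to Hall [Hal]. One takes relative equilibria of a mass $M$ and $n$ masses $m$, normalizes their size, and lets $m/M$ tend to zero. If no two bodies merge, the limit is called, as in [AlF], a {\sl relative equilibrium of $n$ separate identical satellites}. The satellites then lie on a circle centered at the large body. We take the radius equal to one. The equilibria are the critical points on this circle of Hall's potential $\sum_{i<j}(1/r_{ij}+r_{ij}^2/2)$, where the $r_{ij}$ are the mutual distances. They are counted up to isometry and relabeling.

Salo and Yoder [SaY] searched for them numerically. For each $n$ from 2 to 8 they found at least one equilibrium besides the regular polygon. From $n=9$ on, neither their computations nor those of Cors, Llibre and Oll\'e [CLO] show any. Problem 14 in the list of Albouy, Cabral and Santos [ACS] asks whether every equilibrium is symmetric when $n\leq 8$, and whether the regular polygon is the only one when $n\geq 9$.

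The rigorous results concern either very small or very large $n$. Hall counted three equilibria for $n=3$. For $n=4$, the three symmetric ones were determined in [CLO], and Albouy and Fu [AlF] proved that there is no other. A recent computer-assisted work of Huangfu and Meng [HuM] gives the symmetry for $5\leq n\leq 8$, and the exact count, again three, for $n=5$. At the other end, Hall proved the uniqueness of the regular polygon for $n\geq e^{27000}$. Casasayas, Llibre and Nunes [CLN] lowered this threshold in 1994 to $e^{73}$, which is about $5\cdot 10^{31}$. We know of no later improvement, and this bound is still the one quoted in [GaM]. We prove the following

\medskip
{\bf Theorem.} For every $n\geq 12$ there is exactly one relative equilibrium of $n$ separate identical satellites, the regular polygon centered at the large body.
\medskip

The second question of Problem 14 thus has a positive answer, except possibly for $n=9$, 10 and 11, which our estimates do not reach. Together with the works above, the Theorem shows that an asymmetric equilibrium could only exist for these three values. It also shows that the regular polygon is the absolute minimum of Hall's potential when $n\geq 12$. We do not consider merging satellites or unequal masses. On the latter see [ReS] and [Xiao].

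Our starting point is to subtract the equations of two consecutive satellites, which gives a system for the gaps between satellites. Georgakopoulos and Kolountzakis [GeK] make this comparison at an extremal gap, and Ferudun [Fer] uses it to show that the gaps of an equilibrium on the line form a harmonic function on a weighted graph. The matrices of divided differences in [HuM] are of a similar nature, with a reflection instead of a shift of the labels. In [GeK] and [Fer] the force is monotone, so the weights are positive. Here they have both signs, and the negative ones must be dominated. For this we extract an exponential kernel from the derivative of the force. Such kernels are known to simplify one-dimensional particle systems (see [Kac]). In our case the contribution of this kernel is {\sl exactly} a rotation invariant quadratic form in a step function, however irregular the gaps may be. Fourier series then apply, for all $n$ at once.

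\bigskip
\centerline{\bf 2. Study of the force function}

Let $n\geq 3$ and let $\phi_1<\dots<\phi_n<\phi_1+2\pi$ be the polar angles of the satellites. We set $\phi_{a+n}=\phi_a+2\pi$. The $a$-th {\sl gap} is the arc $I_a=[\phi_a,\phi_{a+1}[$. Its length is $\theta_a$ and its middle point is $m_a$. For $\theta\in\,]0,2\pi[$ let
$$U(\theta)=\frac{1}{2\sin(\theta/2)},\qquad f(\theta)=\sin\theta\,\bigl(1-U(\theta)^3\bigr)=\sin\theta+U'(\theta).$$
The equations of relative equilibrium are (see [Hal], [CLN], [Moe])
\begin{equation}\label{cc}
\sum_{b=a+1}^{a+n-1}f(\phi_b-\phi_a)=0\qquad\hbox{for all }a.
\end{equation}
The regular polygon satisfies them because $f(2\pi-\theta)=-f(\theta)$. We define functions $K$ and $\nu$, both symmetric about $\theta=\pi$, by
\begin{equation}\label{split}
K(\theta)=\frac{12\cosh(2\pi-2\theta)}{\sinh 2\pi},\qquad f'(\theta)=0.92\cos\theta+K(\theta)+\nu(\theta).
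\end{equation}
Decimal numbers are exact unless followed by dots. We will often describe a gap by the decreasing function of its length
$$t=\coth\theta.$$

{\sl Property 1.} We have $\nu>0$ on $]0,2\pi[$.

{\sl Property 2.} If $t\geq 1.22$, then
$$\nu(\theta)\sinh^2\theta\geq W(t),\qquad\hbox{where}\quad W(t)=2t-\frac{12}{(1+t)^2}.$$
The function $W$ is increasing and concave, and $W(1.22)>0.005$.

{\sl Proof.} We have $\nu=U''+0.08\cos\theta-K$. Write $\sec y=\sum E_jy^{2j}/(2j)!$. The Euler numbers $E_1,\dots,E_6$ are $1$, $5$, $61$, $1385$, $50521$, $2702765$. Let $z=(\pi-\theta)^2/4$. As $12/\sinh 2\pi<0.045$,
$$8\nu>\sum_{j\geq 0}\bigl(E_{j+1}-0.64\,(-4)^j-0.36\cdot 16^j\bigr)\frac{z^j}{(2j)!}.$$
The sequence $E_j=\int_0^\infty s^{2j}\,ds/\cosh(\pi s/2)$ is log-convex, so $E_{j+1}>16E_j$ for $j\geq 4$. Since $E_5>0.64\cdot4^4+0.36\cdot 16^4$, all the coefficients with $j\geq 4$ are positive. Keeping those with $j\leq 5$, we get
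$$8\nu>z\,(0.9-1.725z-0.0675z^2+0.66z^3+0.64z^4).$$
We use $z^4\geq z^2-0.25$ and $z^3\geq 1.47z-0.686$ (the tangent at $0.7$). The parenthesis is then at least $0.287-0.755z+0.572z^2$, which has a negative discriminant. This proves Property 1.

If $t\geq 1.22$ then $\theta<1.2$, and
$$K(\theta)-12e^{-2\theta}=\frac{24\cosh 2\theta}{e^{4\pi}-1}<0.001<0.08\cos\theta.$$
The Taylor coefficients of $U(\theta)-1/\theta$ are non-negative, so $U''\geq 2/\theta^3$. Hence $\nu\geq 2\theta^{-3}-12e^{-2\theta}$. Now $e^{-\theta}\sinh\theta=1/(1+t)$, and $\theta^{-3}\sinh^2\theta\geq t$ by Lazarevi\'c's inequality $\sinh^3\theta\geq\theta^3\cosh\theta$. (The derivative of $\sinh\theta\cosh^{-1/3}\theta$ is $\frac23\cosh^{2/3}\theta+\frac13\cosh^{-4/3}\theta\geq 1$.) The assertions on $W$ are immediate. $\Box$

\medskip
The remainder $\nu$ will only be used between adjacent gaps. To measure its effect we introduce two functions of $t$. In this section $u$ stands for $t-1.22$, so that $t=2.08$ corresponds to $u=0.86$.

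The function $q$ vanishes for $u\leq 0$. For $0\leq u\leq 0.86$ it is given by
$$q=0.28\,u^{3/2}(5-u),\qquad\hbox{so that}\quad q'=0.7\,u^{1/2}(3-u).$$
For $u\geq 0.86$ it is continued by its tangent line. It is $C^1$, non-decreasing and convex.

The function $\omega$ is equal to $(\theta+\theta^3)/2$ for $t\geq 2.08$. This expression is a convex function of $t$ on $]1,\infty[$, because $\theta$ is. On $[1.22,2.08]$ we continue $\omega$ by its tangent line at $2.08$, so that $\omega$ is convex on $[1.22,\infty[$. We have
$$\omega(2.08)=0.33392\dots,\quad \omega'(2.08)=-0.27412\dots,\quad\omega(1.22)=0.5696\dots$$
Finally, for $t<1.22$, we set $\omega=\omega(1.22)$ if $\theta<1.4$, and $\omega=0.38$ if $\theta\geq 1.4$. Thus $0<\omega<0.57$ everywhere.

{\sl Property 3.} We have $q'^2\leq 2\omega W$ for $t\geq 1.22$, and $q'^2<1.93<2\omega W$ for $t\geq 2.08$.

{\sl Proof.} The following fact, due to the concavity of the geometric mean, will serve twice.

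\smallskip
$(*)$ If $\ell_0$, $\ell_1$, $\ell_2$ are positive affine functions on a segment and $\ell_0^2\leq\ell_1\ell_2$ at both ends, then $\ell_0^2\leq\ell_1\ell_2$ on the whole segment.
\smallskip

The quotient
$$\frac{W(t)-W(1.22)}{u}=2+\frac{12\,(u+4.44)}{2.22^2\,(u+2.22)^2}$$
is convex in $u$. Its tangent at $u=0.86$ shows that it is at least $3.899-0.627u$. As $W(1.22)>0.005$, we get
\begin{equation}\label{W}
W\geq u\,(3.9-0.625u)\qquad\hbox{for }0\leq u\leq 0.86.
\end{equation}
On this segment it is therefore enough to have $0.49(3-u)^2\leq 2\omega\,(3.9-0.625u)$. At the ends this reads $4.41<4.44\dots$ and $2.2440\dots<2.2456\dots$, and $(*)$ applies.

For $t\geq 2.08$ we have $q'^2=1.9298\dots$ Set $z=t^{-2}$. The series $t\theta=1+z/3+z^2/5+\cdots$ and the bound $12t/(1+t)^2<2.632$ give
$$2\omega W=t(\theta+\theta^3)\cdot\frac Wt\geq\Bigl(1+\frac43z+\frac65z^2+z^3+0.9z^4\Bigr)(2-2.632z).$$
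In this product all the coefficients of degree at least two are negative, so it is concave for $z\geq0$. Its values at $z=0$ and $z=2.08^{-2}$ are $2$ and $1.930\dots>1.93$. $\Box$

\medskip
{\bf Lemma 1.} For any two lengths $\theta$, $\tilde\theta$ in $]0,2\pi[$, with $t=\coth\theta$, $\tilde t=\coth\tilde\theta$,
\begin{equation}\label{pair}
\bigl(q(t)-q(\tilde t)\bigr)^2\leq\bigl(\omega(t)+\omega(\tilde t)\bigr)\,(t-\tilde t)\int_\theta^{\tilde\theta}\nu .
\end{equation}

{\sl Proof.} Both sides are symmetric, so we assume $\tilde t<t$. We also assume $t>1.22$, since otherwise the left-hand side vanishes. As $dt=-d\theta/\sinh^2\theta$, Properties 1 and 2 show that the integral of $\nu$ is at least the integral of $W$ from $\max(\tilde t,1.22)$ to $t$.

{\sl First case: $\tilde\theta<1.4$.} If $\tilde t\geq 1.22$, Property 3, the Cauchy--Schwarz inequality and the convexity of $\omega$ give
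$$\Bigl(\int_{\tilde t}^tq'\Bigr)^2\leq\int_{\tilde t}^t2\omega\,\int_{\tilde t}^tW\leq\bigl(\omega(t)+\omega(\tilde t)\bigr)(t-\tilde t)\int_{\tilde t}^tW.$$
If $\tilde t<1.22$, then $q$ and $\omega$ have the same values at $\tilde t$ and at $1.22$, and (\ref{pair}) follows from the inequality for $\tilde t=1.22$.

{\sl Second case: $\tilde\theta\geq 1.4$.} Here $\tilde t<1.13$, and it is enough to prove
\begin{equation}\label{big}
q^2\leq(\omega+0.38)(u+0.09)\,\Theta,\qquad\hbox{where}\quad\Theta=\int_{1.22}^tW.
\end{equation}
If $u\leq 0.86$, then $u+0.09\geq 1.1u$, and $\Theta\geq u^2(1.95-0.21u)$ by (\ref{W}). So we need
$$0.0784\,(5-u)^2\leq 1.1\,(\omega+0.38)(1.95-0.21u).$$
At the ends this reads $1.96<2.03\dots$ and $1.34\dots<1.38\dots$, and $(*)$ applies.

If $u\geq 0.86$, then $q^2\leq 1.93\,(u-0.194)^2$ and
$$\Theta=u\Bigl(u+2.44-\frac{12}{2.22\,(u+2.22)}\Bigr)\geq u^2\,\frac{u+4.66}{u+2.22}.$$
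From $W(2.08)<2.896$ and $W'(2.08)<2.83$ we get $W\leq 3.05\,(u+0.09)$. Property 3 then gives $(u+0.09)\,\omega\geq 0.316$. So (\ref{big}) follows from the positivity of
$$(0.35+0.38u)\,u^2(u+4.66)-1.93\,(u-0.194)^2(u+2.22).$$
In the variable $v=u-1\geq-0.14$ this polynomial is
$$(0.0945\dots)-(0.1273\dots)\,v+0.94764\,v^2+1.7108\,v^3+0.38\,v^4,$$
which is at least $0.094-0.128|v|+0.7v^2>0$. $\Box$

\medskip
We need one more function of $t$, namely $\rho=\frac12\cot(\theta/2)$. Its derivative
$$\rho'(t)=\frac{\sinh^2\theta}{4\sin^2(\theta/2)}$$
is greater than one and increases with $\theta$, so it decreases with $t$. We set
$$\gamma=0.92\pi,\qquad\kappa=\gamma\rho'(2.08)-2q'(2.08)=0.4596\dots<0.46.$$

{\bf Lemma 2.} There are functions $p$ and $e$ of $t$, with $2p-\gamma\rho=e-\kappa t$, such that

(i) inequality (\ref{pair}) holds with $p$ in place of $q$,

(ii) $e$ is convex, non-negative, and vanishes for $t\geq 2.08$,

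(iii) $e\leq 2.585+0.46\,t-0.46\pi\cot(\theta/2)$ for $t\leq 1.22$.

{\sl Proof.} Let $e=0$ for $t\geq 2.08$, and $e=e_0+2q+\kappa t-\gamma\rho$ for $t\leq 2.08$. The constant $e_0$ is fixed by $e(2.08)=0$. As $\rho(2.08)=1.8645\dots$ and $q(2.08)=0.9244\dots$, we have $e_0<2.585$, which gives (iii). For $t\leq 2.08$ the derivative $e'=2q'+\kappa-\gamma\rho'$ is increasing, and it vanishes at $2.08$. This gives (ii). The required relation now defines $p$. For $t\leq 2.08$ we have $p'=q'$. For $t\geq 2.08$ we have $0<2p'=\gamma\rho'-\kappa\leq 2q'(2.08)=2q'$. So $0\leq p'\leq q'$ everywhere, which gives (i). $\Box$

\bigskip
\centerline{\bf 3. An inequality for the irregular equilibria}

Given a configuration, we write $t_a=\coth\theta_a$, and similarly $\omega_a$, $p_a$, etc., for the values of our functions at the $a$-th gap. Let $\eta$ be the step function on the circle equal to $t_a$ on $I_a$. Integrals without limits are over the circle, and $\|\cdot\|$ is the norm of $L^2(d\phi)$. We choose the origin of the angles in such a way that
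\begin{equation}\label{fourier}
\eta(\phi)=\eta_0+A\cos\phi+\zeta(\phi),\qquad A\geq 0,
\end{equation}
where $\eta_0$ is a constant and $\zeta$ contains only harmonics of order $j\geq 2$. We call $\zeta_j$ the harmonic of order $j$.

Let $k$ be a continuous function on $]0,2\pi[$, symmetric about $\pi$. For $a<b<a+n$ we set
$$J_{ab}(k)=\int_{\phi_b-\phi_a}^{\phi_{b+1}-\phi_{a+1}}k(\theta)\,d\theta.$$
The interval of integration has center $m_b-m_a$ and signed length $\theta_b-\theta_a$. The symmetry of $k$ gives $J_{b,a+n}=-J_{ab}$. So we can define $B(k)$ by either of the expressions
\begin{equation}\label{B}
B(k)=\sum_{a=1}^nt_a\sum_{b=a+1}^{a+n-1}J_{ab}(k)=\sum_{1\leq a<b\leq n}(t_a-t_b)\,J_{ab}(k).
\end{equation}
As $t_a-t_b$ has the sign of $\theta_b-\theta_a$, each term of the last sum is non-negative when $k\geq 0$. In a solution of (\ref{cc}), the sum $\sum_bJ_{ab}(f')$ is the difference of the equations of indices $a+1$ and $a$. Thus $B(f')=0$, that is,
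\begin{equation}\label{zero}
0.92\,B(\cos)+B(K)+B(\nu)=0.
\end{equation}

{\bf Proposition 1.} In any configuration,
\begin{align}
B(\cos)&=-\pi A\int\rho(\eta)\cos\phi\,d\phi,\label{Bcos}\\
B(K)&=2.4\,\pi A^2+\sum_{j\geq 2}\frac{12j^2}{j^2+4}\,\|\zeta_j\|^2,\label{BK}\\
B(\nu)&\geq 2A\int p(\eta)\cos\phi\,d\phi-A^2\sum_{a=1}^n\omega_a(\sin^2\phi_a+\sin^2\phi_{a+1}).\label{Bnu}
\end{align}

{\sl Proof.} We have
$$\sum_bJ_{ab}(\cos)=\sum_{i=1}^n\bigl(\sin(\phi_i-\phi_{a+1})-\sin(\phi_i-\phi_a)\bigr)=-\sum_{i=1}^n\int_{I_a}\cos(\phi_i-\phi)\,d\phi.$$
By (\ref{fourier}), this gives $B(\cos)=-\pi A\sum_i\cos\phi_i$. On the other hand,
$$\rho_a\int_{I_a}\cos\phi\,d\phi=\cos\frac{\theta_a}2\cos m_a=\frac12(\cos\phi_a+\cos\phi_{a+1}).$$
Summing over $a$ we get (\ref{Bcos}).

As $K''=4K$, the integral of $K$ over an interval with center $s$ and signed length $l$ is $K(s)\sinh l$. Therefore
$$J_{ab}(K)=K(m_b-m_a)\sinh(\theta_b-\theta_a),$$
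$$\int_{I_a}\int_{I_b}K(\phi'-\phi)\,d\phi'd\phi=K(m_b-m_a)\sinh\theta_a\sinh\theta_b.$$
The ratio of these two quantities is $\coth\theta_a-\coth\theta_b=t_a-t_b$. This is the reason for our choice of the variable $t$. Extending $K$ with period $2\pi$, we get
$$B(K)=\frac12\iint K(\phi'-\phi)\bigl(\eta(\phi)-\eta(\phi')\bigr)^2d\phi\,d\phi'.$$
Now $\int_0^{2\pi}K(\theta)\cos j\theta\,d\theta=48/(j^2+4)$, and (\ref{BK}) follows from Parseval's identity.

In the last expression (\ref{B}) for $B(\nu)$ we keep only the $n$ pairs of adjacent gaps, as Property 1 allows. By Lemma 2 (i),
\begin{align*}
B(\nu)&\geq\sum_{a=1}^n(t_{a-1}-t_a)\int_{\theta_{a-1}}^{\theta_a}\nu\ \geq\ \sum_{a=1}^n\frac{(p_{a-1}-p_a)^2}{\omega_{a-1}+\omega_a}\\
&\geq\sum_{a=1}^n\Bigl(2A\,(p_{a-1}-p_a)\sin\phi_a-A^2(\omega_{a-1}+\omega_a)\sin^2\phi_a\Bigr).
\end{align*}
Collecting the terms in $p_a$ and in $\omega_a$ we get (\ref{Bnu}). $\Box$

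\medskip
A step function cannot be a pure cosine, so the sum in (\ref{BK}) cannot be too small. To state this precisely we attach to a gap of length $\theta$ the quantities
$$S=\frac{\theta-\sin\theta}{2},\quad C=\frac{\theta+\sin\theta}{2},\quad R=\frac{4\sin^2(\theta/2)}{\theta},\quad\mu(\theta)=2.4+\frac{9}{1+8\theta^2/\pi^2}.$$
Let $c$ and $\bar\zeta$ be the step functions obtained by averaging $\cos\phi$ and $\zeta$ on each gap. The value $c_a$ of $c$ on $I_a$ has the sign of $\cos m_a$, and $\theta_ac_a^2=R_a\cos^2m_a$. At the point $\phi=m_a+y$ of $I_a$,
\begin{equation}\label{saw}
c-\cos\phi=\sin m_a\sin y+\cos m_a\Bigl(\frac{2\sin(\theta_a/2)}{\theta_a}-\cos y\Bigr).
\end{equation}
We call the two terms $g_1$ and $g_2$. The first is odd in $y$, the second is even, and both have mean zero on $I_a$. We have
$$\int_{I_a}g_1^2=S_a\sin^2m_a,\qquad\int_{I_a}g_2^2=(C_a-R_a)\cos^2m_a.$$
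Since $\eta$ is constant on each gap,
\begin{equation}\label{bar}
\eta-\eta_0=Ac+\bar\zeta,\qquad\zeta=\bar\zeta+A\,(c-\cos\phi).
\end{equation}

{\bf Proposition 2.} In any configuration,
\begin{align*}
B(K)\geq{}&2.4\,\pi A^2+3\|\bar\zeta\|^2+0.6A^2\|c-\cos\|^2\\
&+A^2\sum_{a=1}^n\Bigl(\mu(\theta_a)S_a\sin^2m_a+\mu(\theta_a/2)(C_a-R_a)\cos^2m_a\Bigr).
\end{align*}

{\sl Proof.} For $j\geq 2$ we have $12j^2/(j^2+4)\geq 3+9j^2/(j^2+8)$. By (\ref{BK}) and (\ref{bar}),
$$B(K)\geq 2.4\,\pi A^2+3\|\bar\zeta\|^2+3A^2\|c-\cos\|^2+9\sum_{j\geq2}\frac{j^2}{j^2+8}\|\zeta_j\|^2.$$
If $\psi$ is any continuous and piecewise $C^1$ function on the circle, we see by completing the square in each harmonic that
\begin{equation}\label{dual}
\sum_{j\geq 2}\frac{j^2}{j^2+8}\|\zeta_j\|^2\geq\int\bigl(2\zeta\psi'-\psi'^2-8\psi^2\bigr).
\end{equation}
On $I_a$, let $\psi_1$ and $\psi_2$ be the primitives of $g_1$ and $g_2$ which vanish at both ends. The first is even in $y$. The second is odd, so it also vanishes at the middle point. Wirtinger's inequality gives
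$$\int_{I_a}\psi_1^2\leq\frac{\theta_a^2}{\pi^2}\int_{I_a}g_1^2,\qquad\int_{I_a}\psi_2^2\leq\frac{\theta_a^2}{4\pi^2}\int_{I_a}g_2^2.$$
We take $\psi=A(\lambda_1\psi_1+\lambda_2\psi_2)$ on $I_a$, with $1/\lambda_1=1+8\theta_a^2/\pi^2$ and $1/\lambda_2=1+2\theta_a^2/\pi^2$. The cross terms vanish by parity, so $I_a$ contributes at least $A^2\int_{I_a}(\lambda_1g_1^2+\lambda_2g_2^2)$ to the integral in (\ref{dual}). It remains to note that $3+9\lambda_1=0.6+\mu(\theta_a)$ and $3+9\lambda_2=0.6+\mu(\theta_a/2)$. $\Box$

\medskip
We call a gap {\sl short} if $t_a\geq 2.08$, and {\sl long} otherwise. The limit is $\theta=0.5239\dots$, slightly more than $\pi/6$. We say that it is {\sl in front} if $\cos m_a>0$, and {\sl at the back} otherwise. When $\eta_0>2.08$ we set
$$\epsilon_a=\begin{cases}0&\hbox{for a short gap,}\\ -1&\hbox{for a long gap in front,}\\ e(t_a)/(\eta_0-t_a)&\hbox{for a long gap at the back.}\end{cases}$$
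With $G(\epsilon)=(\epsilon^2+10\epsilon)/12$, we then define
\begin{align*}
X_a&=\omega_a(1+\cos\theta_a)-\mu(\theta_a)S_a,\\
Y_a&=\omega_a(1-\cos\theta_a)+G(\epsilon_a)R_a-\mu(\theta_a/2)(C_a-R_a).
\end{align*}

{\bf Proposition 3.} If a solution of (\ref{cc}) is not the regular polygon, and if $\eta_0>2.08$, then
$$\sum_{a=1}^n\bigl(X_a\sin^2m_a+Y_a\cos^2m_a\bigr)>1.883\,\pi.$$

{\sl Proof.} If $A=0$, then (\ref{zero}), (\ref{Bcos}) and $B(\nu)\geq 0$ give $B(K)\leq 0$. By (\ref{BK}), $\eta$ is then constant and the polygon is regular. So $A>0$.

We insert (\ref{Bcos}) and (\ref{Bnu}) in (\ref{zero}). We use $2p-\gamma\rho=e-\kappa t$, $\int\eta\cos\phi\,d\phi=\pi A$, and we express $\sin^2\phi_a+\sin^2\phi_{a+1}$ with $m_a$ and $\theta_a$. We find
\begin{equation}\label{main}
\begin{split}
A^2\sum_{a=1}^n\omega_a\bigl((1+\cos\theta_a)\sin^2m_a&+(1-\cos\theta_a)\cos^2m_a\bigr)\\
&\geq B(K)-\kappa\pi A^2+A\int e(\eta)\,c .
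\end{split}
\end{equation}
Let us bound the last integral. Let $\chi$ be the step function equal to $\epsilon_ac_a$ on $I_a$. Then $\chi\leq 0$, and $e(\eta)\,c\geq(\eta_0-\eta)\chi$ everywhere. Indeed this is an equality except on the long gaps in front, where the left-hand side is non-negative and the right-hand side is negative. By (\ref{bar}),
$$\int e(\eta)\,c\geq-A\int\chi c-\int\bar\zeta\chi.$$
As $\zeta$ is orthogonal to $1$ and to $\cos\phi$, (\ref{bar}) also gives $\int\bar\zeta=0$ and $\int\bar\zeta c=A\|c-\cos\|^2$. Hence
\begin{align*}
A\int\bar\zeta\chi&=A\int\bar\zeta\,(\chi-0.6c+0.4)+0.6A^2\|c-\cos\|^2\\
&\leq 3\|\bar\zeta\|^2+\frac{A^2}{12}\|\chi-0.6c+0.4\|^2+0.6A^2\|c-\cos\|^2.
\end{align*}
We have $\int c=0$ and $\|c\|^2\leq\pi$. We also have $\chi\leq-\chi c$, because $\chi\leq 0\leq 1+c$. Expanding the square, we get
$$\|\chi-0.6c+0.4\|^2\leq\int(\chi^2-2\chi c)+0.68\,\pi.$$
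The integrals of $\chi c$ and $\chi^2$ over $I_a$ are $\epsilon_aR_a\cos^2m_a$ and $\epsilon_a^2R_a\cos^2m_a$. So
$$A\int e(\eta)\,c\geq-3\|\bar\zeta\|^2-0.6A^2\|c-\cos\|^2-\frac{0.68}{12}\pi A^2-A^2\sum_{a=1}^nG(\epsilon_a)R_a\cos^2m_a.$$
We put this inequality and Proposition 2 in (\ref{main}). The terms in $\|\bar\zeta\|^2$ and in $\|c-\cos\|^2$ cancel. Dividing by $A^2$, we see that the sum in the statement is at least $(2.4-\kappa-0.68/12)\pi>1.883\,\pi$. $\Box$

\bigskip
\centerline{\bf 4. Uniqueness from twelve satellites on}

We now bound $X_a$ and $Y_a$ from above, one gap at a time, and we omit the index $a$.

\medskip
{\bf Proposition 4.} Any gap satisfies $X\leq C$.

{\sl Proof.} We must show that $\omega\,(1+\cos\theta)\leq C+\mu(\theta)S$. This is clear if $\theta\geq\pi$, since then $C\geq\pi/2>2\omega$. For $\theta<\pi$ we write it as $\omega\leq Q(\theta)$, where
$$Q(\theta)=\frac{C+\mu(\theta)S}{1+\cos\theta}=\frac{\theta+(\mu(\theta)-1)S}{1+\cos\theta}.$$
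On $]0,\pi[$ the functions $C$, $S/\theta^2$ and $\theta^2\mu(\theta)$ are increasing, hence so is $Q$.

We claim that $Q(\theta)\geq(\theta+\theta^3)/2$ for $\theta\leq 0.66$. Let $z=\theta^2<0.44$. We have $1+\cos\theta\leq 2-z/2+z^2/24$, $12S\geq\theta^3(1-z/20)$ and $8/\pi^2<0.811$. So the claim follows from
$$\Bigl(1.4+\frac9{1+0.811z}\Bigr)\Bigl(1-\frac z{20}\Bigr)-\Bigl(9-\frac{11}4z+\frac14z^2\Bigr)\geq 0.$$
After multiplication by $1+0.811z$ the left-hand side becomes
$$1.4-3.9336z+1.92348z^2-0.20275z^3\geq 1.4-3.94z+1.83z^2.$$
The last polynomial decreases on $[0,0.44]$ and is positive at $0.44$. This proves the claim.

For $\theta\leq 0.66$ we have $t>1.22$, so $\omega\leq(\theta+\theta^3)/2\leq Q$. For $0.66\leq\theta\leq 0.75$ we have $\omega\leq\omega(\coth 0.75)<0.473$, while the claim gives $Q\geq Q(0.66)>0.473$. For $\theta\geq 0.75$ we have $Q\geq Q(0.75)=0.582\dots>\omega$. $\Box$

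\medskip
The number of satellites enters only in the next statement. We set $C^*=\min(C,\pi/2)$, which is $C$ if $\theta\leq\pi$.

\medskip
{\bf Proposition 5.} If $n\geq 12$, then $\eta_0>2.08$. Any gap in front satisfies $Y\leq S+0.065\,C^*$, and any gap at the back satisfies $Y\leq S+1.7\,C^*$.

{\sl Proof.} We have $2\pi\eta_0=\sum_b\theta_b\coth\theta_b$, and $\theta\coth\theta$ is convex. By Jensen's inequality, $\eta_0\geq\coth(2\pi/n)\geq\coth(\pi/6)>2.08$. If we single out a gap of length $\theta$ and apply the same inequality to the $n-1\geq 11$ others, we get
\begin{equation}\label{h}
\eta_0\geq h(\theta)=\frac1{2\pi}\Bigl(\theta\coth\theta+(2\pi-\theta)\coth\frac{2\pi-\theta}{11}\Bigr).
\end{equation}
The function $h$ is convex with a minimum at $\pi/6$, so it increases from there on.

Let $x=\theta/2\in\,]0,\pi[$. Recall that $x\cot x=1-\sum_{k\geq 1}\beta_kx^{2k}$, with $\beta_1=1/3$ and all $\beta_k>0$. We deduce
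\begin{equation}\label{series}
\begin{split}
\frac SR&=\frac12\Bigl(\frac{x^2}{\sin^2x}-x\cot x\Bigr)=\sum_{k\geq 1}k\beta_kx^{2k},\\
\frac CR&=\frac12\Bigl(\frac{x^2}{\sin^2x}+x\cot x\Bigr)=1+\sum_{k\geq 2}(k-1)\beta_kx^{2k}.
\end{split}
\end{equation}
In particular $R\leq C$. As $R\leq 4/\pi$ for $\theta\geq\pi$, we always have $R\leq C^*$. Since $1-\cos\theta=xR$,
\begin{equation}\label{Y}
\frac{Y-S}{R}=G(\epsilon)+\omega x-\frac SR-\mu(x)\Bigl(\frac CR-1\Bigr)\leq G(\epsilon)+\omega x-\frac{x^2}3.
\end{equation}
Note that $\omega x-x^2/3\leq 3\omega^2/4<0.25$.

For a short gap, $\epsilon=0$, $\omega=x+4x^3$ and $x<0.262$. The right-hand side of (\ref{Y}) is $x^2(2/3+4x^2)<0.065$. For a long gap in front, $G(\epsilon)=-0.75$ and the right-hand side is negative. The Proposition is proved for these two kinds of gaps.

There remain the long gaps at the back. For them $\epsilon\geq 0$, and $G$ is increasing on $[0,\infty[$. By Lemma 2 (ii), for a fixed $\eta_0$, the quotient $e(t)/(\eta_0-t)$ is a non-decreasing function of $\theta$. We distinguish three cases.

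{\sl First case: $\theta<1.4$.} By Lemma 2 (iii), $e(\coth 1.4)\leq 1.3889$. So $\epsilon\leq 1.3889/(2.08-1.1295)<1.462$ and $G(\epsilon)<1.4$. The right-hand side of (\ref{Y}) is less than $1.65$.

{\sl Second case: $1.4\leq\theta\leq\pi$.} Here $\omega=0.38$ and $C^*=C$. By the equality in (\ref{Y}), we must prove that $G(\epsilon)\leq V(\theta)$, where
$$V(\theta)=1.7-0.38x+\frac SR+\Bigl(4.1+\frac9{1+8x^2/\pi^2}\Bigr)\Bigl(\frac CR-1\Bigr).$$
This function is increasing. Indeed, by (\ref{series}), the derivative of $S/R$ in $x$ is at least $2x/3>0.38$, and $(C/R-1)/x^2$ is increasing. We cut $[1.4,\pi]$ at the points $\tau_0<\dots<\tau_{10}$ of the following table. By (\ref{h}), if $\tau_i\leq\theta\leq\tau_{i+1}$,
$$\epsilon\leq\frac{e(\coth\tau_{i+1})}{h(\tau_i)-\coth\tau_{i+1}}\leq\hat\epsilon_i.$$
The third column comes from Lemma 2 (iii). The values of $h$ and $V$ are rounded down, and the other computed values are rounded up.
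$$\begin{array}{c|ccc|ccc}
\tau_i&\coth\tau_i&e(\coth\tau_i)&h(\tau_i)&\hat\epsilon_i&G(\hat\epsilon_i)&V(\tau_i)\\ \hline
1.40&1.1295&1.3889&2.1158&1.690&1.647&1.670\\
1.66&1.0751&1.7579&2.1366&1.781&1.749&1.756\\
1.80&1.0562&1.9241&2.1491&1.843&1.819&1.824\\
1.90&1.0458&2.0327&2.1586&1.889&1.872&1.882\\
1.98&1.0389&2.1145&2.1664&1.935&1.925&1.937\\
2.06&1.0331&2.1924&2.1745&1.992&1.991&1.998\\
2.16&1.0270&2.2852&2.1849&2.068&2.080&2.085\\
2.30&1.0204&2.4077&2.2000&2.168&2.199&2.230\\
2.50&1.0136&2.5711&2.2224&2.305&2.364&2.491\\
2.80&1.0075&2.7992&2.2577&2.430&2.518&3.040\\
\pi&1.0038&3.0468&2.2999&&&
\end{array}$$
In each line $G(\hat\epsilon_i)<V(\tau_i)$, so $G(\epsilon)<V(\theta)$ on the whole interval.

{\sl Third case: $\theta>\pi$.} Let $w=-\cot x>0$. By Lemma 2 (iii) and the last line of the table,
$$\epsilon\leq\frac{3.047+1.446w}{1.296}\leq 2.36+1.12w,\qquad G(\epsilon)\leq 2.44+1.38w+0.11w^2.$$
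As $x>\pi/2$, (\ref{series}) gives $\mu(x)(C/R-1)\geq 2.4\,(\pi^2/8-1)>0.56$, and
$$\frac SR-\omega x=\frac{x^2}2-0.38x+\frac{xw+x^2w^2}2\geq 0.63+0.78w+1.23w^2.$$
So $(Y-S)/R\leq 1.25+0.6w-1.12w^2<1.7$. $\Box$

\medskip
{\sl Proof of the Theorem.} Suppose that $n\geq 12$ and that (\ref{cc}) has a solution which is not the regular polygon. We first observe that
\begin{equation}\label{sin}
\sum_{a=1}^n\bigl(C_a\sin^2m_a+S_a\cos^2m_a\bigr)=\sum_{a=1}^n\int_{I_a}\sin^2\phi\,d\phi=\pi.
\end{equation}
Next, let $s_+=\max(s,0)$ and consider a gap in front. For $|y|\leq\min(\theta_a,\pi)/2$, the number $\cos m_a\cos y$ is non-negative, and it is the mean of $\cos(m_a+y)$ and $\cos(m_a-y)$. By the convexity of $s\mapsto s_+^2$,
$$2\cos^2m_a\cos^2y\leq\bigl(\cos(m_a+y)\bigr)_+^2+\bigl(\cos(m_a-y)\bigr)_+^2.$$
Integrating in $y$ gives $C_a^*\cos^2m_a\leq\int_{I_a}(\cos\phi)_+^2\,d\phi$. So the sum of $C_a^*\cos^2m_a$ over the gaps in front is at most $\pi/2$. Changing the sign of the cosine, we get the same bound for the gaps at the back. Propositions 4 and 5 and (\ref{sin}) now give
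$$\sum_{a=1}^n\bigl(X_a\sin^2m_a+Y_a\cos^2m_a\bigr)\leq\pi+(0.065+1.7)\frac\pi2=1.8825\,\pi.$$
As $\eta_0>2.08$, this contradicts Proposition 3. QED

\medskip
{\sl Remark.} Equation (\ref{zero}) and Propositions 1 and 2 hold for every $n\geq 3$. The functions $q$ and $\omega$ were adjusted to gaps of mean length at most $\pi/6$, and the argument as it stands does not apply to $n=11$, where $\eta_0$ may be as small as $\coth(2\pi/11)=1.93\dots$ We do not know whether another choice of the splitting (\ref{split}) and of these two functions would reach the three remaining cases.

\bigskip

\centerline{\bf References}

[ACS] A. Albouy, H.E. Cabral, A.A. Santos, {\sl Some problems on the classical $n$-body problem}, Celestial Mechanics and Dynamical Astronomy 113 (2012) pp.\ 369--375

[AlF] A. Albouy, Y. Fu, {\sl Relative equilibria of four identical satellites}, Proc.\ R.\ Soc.\ A 465 (2009) pp.\ 2633--2645

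[CLN] J. Casasayas, J. Llibre, A. Nunes, {\sl Central configurations of the planar $1+n$ body problem}, Celestial Mechanics and Dynamical Astronomy 60 (1994) pp.\ 273--288

[CLO] J.M. Cors, J. Llibre, M. Oll\'e, {\sl Central configurations of the planar coorbital satellite problem}, Celestial Mechanics and Dynamical Astronomy 89 (2004) pp.\ 319--342

[Fer] A. Ferudun, {\sl Equilibria of inverse-square repulsion on the line are arithmetic progressions}, arXiv:2610.06944 (2026)

[GaM] M. Garrido, P. Mart\'\i n, {\sl Universal dynamics in a family of celestial mechanics models}, arXiv:2610.09966 (2026)

[GeK] A. Georgakopoulos, M.N. Kolountzakis, {\sl On particles in equilibrium on the real line}, arXiv:1604.01649 (2016)

[Hal] G.R. Hall, {\sl Central configurations in the planar $1+n$ body problem}, preprint, Boston University (1988)

[HuM] X. Huangfu, Z. Meng, {\sl Reflection symmetry in the equal-mass $1+N$ coorbital problem for $5\leq N\leq 8$}, arXiv:2610.31036 (2026)

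[Kac] M. Kac, {\sl On the partition function of a one-dimensional gas}, Physics of Fluids 2 (1959) pp.\ 8--12

[Max] J.C. Maxwell, {\sl On the stability of the motion of Saturn's rings}, Macmillan (1859)

[Moe] R. Moeckel, {\sl Linear stability of relative equilibria with a dominant mass}, Journal of Dynamics and Differential Equations 6 (1994) pp.\ 37--51

[ReS] S. Renner, B. Sicardy, {\sl Stationary configurations for co-orbital satellites with small arbitrary masses}, Celestial Mechanics and Dynamical Astronomy 88 (2004) pp.\ 397--414

[SaY] H. Salo, C.F. Yoder, {\sl The dynamics of coorbital satellite systems}, Astronomy and Astrophysics 205 (1988) pp.\ 309--327

[Xiao] K. Xiao, {\sl Uniqueness of convex central configurations in the planar $(1+4)$-body problem}, arXiv:2610.04563 (2026)

\end{document}
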